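\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}

\begin{document}
\title{Intermediate tails and crossover times of scalar fields in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a scalar field on a subextremal Kerr background whose initial data are
a single harmonic $Y_{\ell_0m}$, placed at a large radius $R$ on a Kerr-Schild
time slice. We prove a two-term decay law with explicit coefficients. It holds
uniformly from $t\sim R$ to $t=\infty$, with relative error $O(R/t+M/R)$. Let $k$
be the lowest multipole allowed by symmetry, and let $\ell_0\ge k+4$. For pulses
with nonvanishing radial moments, a Boyer-Lindquist harmonic follows Hod's law
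$t^{-(\ell_0+k+1)}$ until $t\sim R(R/M)^{2/(\ell_0-k-2)}$. A Kerr-Schild harmonic
with $\ell_0\ne2k-1$ follows the unmixed law $t^{-(2\ell_0+3)}$ until
$t\sim R(R/M)^{1/(2\ell_0-2k)}$. Afterwards both decay as $t^{-(2k+3)}$. Thus both
of Poisson's weak-field predictions hold in Kerr as intermediate asymptotics.
This settles a question raised by Scheel {\it et al.}
\end{abstract}

\maketitle

\section{Introduction}

Once its quasinormal ringing has died away, a solution of
\begin{equation}
\Box\psi=0 \label{wave}
\end{equation}
outside a black hole falls off like $t^{-\mu}$. In Schwarzschild spacetime the
multipole $\ell$ has $\mu=2\ell+3$~\cite{Price}. In Kerr spacetime the multipoles
are coupled. If the data are proportional to $Y_{\ell_0m}$, then axial and
equatorial symmetry allow only $\ell=k,k+2,\dots$, where $k=|m|$ for even
$\ell_0-m$ and $k=|m|+1$ for odd $\ell_0-m$. We write $\ell_0=k+2n$. Three
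exponents compete:
\begin{equation}
\mu=2\ell_0+3,\qquad \mu=\ell_0+k+1,\qquad \mu=2k+3. \label{three}
\end{equation}
The first ignores the coupling. The second, for $n\ge1$, is Hod's
prediction~\cite{Hod} (see also~\cite{BarackOri}). The third is Price's law for
the lowest allowed multipole. All three differ when $n\ge2$.

Poisson~\cite{Poisson} worked to first order about flat space. He obtained the
first exponent for harmonics defined on spheres and the second for harmonics
defined on spheroids. Scheel {\it et al.}~\cite{Scheel} tested this in Kerr by
evolving $Y_{40}$ data on a Kerr-Schild slice, using both the spherical
Kerr-Schild (KS) angles and the spheroidal Boyer-Lindquist (BL) angles. Their two
runs differed at intermediate times, but both ended with $\mu=3$, the third
exponent. They tentatively ascribed the failure of Poisson's prediction to strong
gravity, and asked whether a distant outgoing pulse would show different rates in
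the two cases for a long time.

Later simulations~\cite{GPP,TKT,BK} found Hod's exponent when $\psi$ and
$\p_t\psi$ are pure BL harmonics. References~\cite{TKT,BK} explained that an
angle-dependent factor in the prescribed momentum adds low multipoles to the data
and restores $\mu=3$. Long transients were observed in~\cite{BK,RaczToth,ZKB}, and
Burko and Khanna~\cite{BK} noted that they last longer for more distant pulses.
On the rigorous side, Hintz~\cite{Hintz} proved that
$\psi=ct^{-3}+O(t^{-4+\epsilon})$ with explicit $c$. Angelopoulos, Aretakis and
Gajic~\cite{AAG} obtained the leading terms of the $\ell=0$, $\ell=1$ and
$\ell\ge2$ projections, and outlined the expected rates for higher multipoles.
These theorems describe the limit $t\to\infty$ for fixed data, and do not identify
the intermediate regimes.

Here we determine the tail for all $t\gg R$, uniformly in the distance $R$ of the
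pulse. We treat both kinds of data of~\cite{Scheel}, every $(\ell_0,m)$ for which
the exponents~(\ref{three}) differ, and every spin $0<|a|<M$. The formulas are in
Theorem~\ref{main}, and Table~\ref{tab} summarizes their consequences. Each
exponent in~(\ref{three}) is correct in its own range of times. For $Y_{40}$, the
KS exponent changes from $11$ to $3$ at $t\sim R(R/M)^{1/8}$. The BL exponent
changes from $5$ to $3$ much later, at $t\sim R^2/M$. In between, the two fields
decay at different rates, as Scheel {\it et al.} anticipated. To our knowledge
these crossover times and the uniform law behind them are new.

\begin{table}[h]
\begin{tabular}{lccc}
&\quad$R\ll t\ll t_{\rm KS}$\quad&\quad$t_{\rm KS}\ll t\ll t_{\rm BL}$\quad&\quad$t\gg t_{\rm BL}$\\
\hline
KS harmonic&$2\ell_0+3$&$2k+3$&$2k+3$\\
BL harmonic&$\ell_0+k+1$&$\ell_0+k+1$&$2k+3$
\end{tabular}
\caption{The decay exponent for $R\gg M$ and $n\ge2$, under the hypotheses of
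Corollary~\ref{cor}. Here $t_{\rm KS}\asymp R(R/M)^{1/(4n)}$ and
$t_{\rm BL}\asymp R(R/M)^{1/(n-1)}$.}
\label{tab}
\end{table}

We extract the tail from the branch cut of the Green function, following
Leaver~\cite{Leaver} and Hod~\cite{Hod}; high-order expansions of the Kerr cut are
given in~\cite{Casals}. The difficulty is that the tails in question are smaller
than a generic tail by many powers of $M/R$. High frequencies and the infinite sum
over modes must therefore be controlled uniformly in $R$. We do this by exchanging
source and observer, so that the estimates of~\cite{Hintz} are needed only for a
source that does not depend on $R$. We also use a hierarchy of static estimates,
an idea taken from~\cite{AAG}.

\section{Basic Equations}

\subsection{The background spacetime}

Fix $0<|a|<M$ and put
\[
\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad H=Mr/\Sigma .
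\]
The metric is $\eta_{\mu\nu}+2Hl_\mu l_\nu$ in KS coordinates $(t,x,y,z)$, where
\begin{equation}
x+iy=(r+ia)\sin\theta\,e^{i\phi_*},\qquad z=r\cos\theta,\qquad d^3x=\Sigma\,dr\,d\Omega .
\end{equation}
Thus $r,\theta$ are the BL coordinates and $\phi_*$ is the ingoing azimuth. We
write $(\varrho,\vartheta,\phi)$ for the spherical coordinates built from $(x,y,z)$.
The BL time and azimuth are given by
\begin{equation}
t_B=t-\tau(r),\quad \tau'=\frac{2Mr}{\Delta},\qquad
\phi_B=\phi_*-a\xi(r),\quad \xi=-\int_r^\infty\frac{dr}{\Delta}.
\end{equation}
It follows that $\phi=\phi_*+\arctan(a/r)=\phi_B+O(r^{-2})$. In estimates we set
$M=1$.

\subsection{Klein-Gordon equation and initial data}

In the coordinates $(t,r,\theta,\phi_*)$,
\begin{equation}
\Sigma\Box=D+4Mr\p_t\p_r+2M\p_t-(\Sigma+2Mr)\p_t^2,\qquad
D=\p_r\Delta\p_r+2a\p_r\p_{\phi_*}+\nabla^2_{S^2}.
\end{equation}
As in~\cite{Scheel}, we prescribe $\psi$ and minus its normal derivative,
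\[
\Pi=-\sqrt{1+2H}\,\Big(\p_t\psi-\frac{2H}{1+2H}\p_r\psi\Big),
\]
at $t=0$. The index $m$ is fixed and will be omitted. The two kinds of data are
\begin{equation}
\text{BL:}\ \ (\psi_0,\Pi_0)=\big(h(r),f(r)\big)Y_{\ell_0}(\theta,\phi),\qquad
\text{KS:}\ \ (\psi_0,\Pi_0)=\big(h(\varrho),f(\varrho)\big)Y_{\ell_0}(\vartheta,\phi).
\label{data}
\end{equation}
The retarded field $\psi^+$, equal to $\psi$ for $t>0$ and to zero before, solves
$\Sigma\Box\psi^+=\delta(t)F_0-\delta'(t)F_1$ with
\begin{equation}
F_0=Q\Pi_0+2M\p_r(r\psi_0),\qquad F_1=(\Sigma+2Mr)\psi_0,\qquad
Q=\sqrt{\Sigma(\Sigma+2Mr)}. \label{source}
\end{equation}

We take $f$ and $h$ smooth and supported in $[R,2R]$. We assume that for all test
functions $g$ and all $i\ge0$,
\begin{equation}
\Big|\int fg\Big|\le\sup(|g|+R|g'|),\qquad \Big|\int hg\Big|\le R\sup|g|,\qquad
|f^{(i)}|+|h^{(i)}|\le C_iR. \label{class}
\end{equation}
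Up to normalization, this admits pulses of any width between $M$ and $R$. Two
examples are
\begin{itemize}
\item[(a)] $h=0$, $f\ge0$, $\int f=1$, which is the type used in~\cite{Scheel};
\item[(b)] the outgoing pulse $f=h'+h/r$, with $h\ge0$ and $\int h=R$.
\end{itemize}
We denote the radial moments by $f_p=\int r^pf\,dr$ and $h_p=\int r^ph\,dr$.

The observer is at a point $\mathbf x$ of a fixed compact set $K\subset\{r>r_+\}$.
Constants may depend on $a,\ell_0,m,K$ and the $C_i$. They never depend on $R$,
$t$ or the profiles.

\subsection{Static solutions}

On the harmonic $Y_\ell(\theta,\phi_*)$, the operator $D$ acts as
$D_\ell=\p_r\Delta\p_r+2iam\p_r-\ell(\ell+1)$. The solution of $D_\ell p=0$ that
is regular at $r_+$ has a terminating power series and does not vanish at $r_+$.
We normalize it as $p_\ell=r^\ell+(iam-\ell M)r^{\ell-1}+\cdots$ and set
\begin{equation}
u_\ell=p_\ell(r)Y_\ell(\theta,\phi_*)=y_\ell(0,r)Y_\ell(\theta,\phi_B),\qquad
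y_\ell(0,r)=e^{iam\xi}p_\ell=r^\ell-\ell Mr^{\ell-1}+O(r^{\ell-2}). \label{static}
\end{equation}

\begin{lemma}\label{ell}
Fix $q\ge0$. For all sufficiently large $\ell$ and every smooth bounded function
$u$ on $[r_+,\infty)$,
\[
\sup r^{-q}(|u|+r|u'|)\le C_q\,\ell^2\sup r^{-q}|D_\ell u| .
\]
\end{lemma}

{\it Proof.} Write $p=p_\ell$ and $\lambda=\ell(\ell+1)$. The function
$y=e^{iam\xi}p$ solves $y_{\xi\xi}=Vy$ with real $V=\lambda\Delta-a^2m^2$. Hence
$\nu=|p|^2$ solves $\nu_{\xi\xi\xi}=4V\nu_\xi+2V_\xi\nu$. Inserting
$\nu=\sum\nu_i\Delta^i$ gives
\[
(i+1)\big[(i+1)^2(r_+-r_-)^2+4a^2m^2\big]\nu_{i+1}=2(2i+1)\big[\lambda-i(i+1)\big]\nu_i .
\]
So $\nu$ is a polynomial in $\Delta$ with positive coefficients, and $|p|$ is
nondecreasing. For fixed $i$, the ratio $\nu_{i+1}/\nu_i$ tends to infinity with
$\ell$. For large $\ell$ we therefore have $d\log\nu/d\log\Delta\ge q+1$ wherever
$\Delta\ge1$. This gives $|p(r)/p(r')|\le C_q(r/r')^{q+1}$ for $r\le r'$.

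Put $u=p\zeta$ and $G=\sup r^{-q}|D_\ell u|$. Regularity at $r_+$ implies
\[
\Delta e^{2iam\xi}p^2\zeta'=\int_{r_+}^re^{2iam\xi}p\,D_\ell u\,dr' ,
\]
so $|\zeta'|\le CGr^{q-1}/|p|$. Since $\zeta(\infty)=0$, integration gives
$|u|\le CGr^q$. Finally, $(\Delta e^{2iam\xi}p')'=\lambda e^{2iam\xi}p$ yields
$|p'|\le C\lambda|p|/r$, which bounds $u'$. \hfill$\square$

\section{Analytical Method}

\subsection{Separation of variables}

We use the time dependence $e^{-i\omega t_B}$. Let
$S_je^{im\phi}=\sum_\ell b_{j\ell}Y_\ell(\theta,\phi)$ be the eigenfunction of
$-\nabla^2_{S^2}-a^2\omega^2\cos^2\theta$ that reduces to $Y_j$ at $\omega=0$. We
normalize it by $\sum_\ell b_{j\ell}^2=1$, and call its eigenvalue $A_j$ and its
projection $P_j$. We shall use only finitely many modes, $j<J$. These are analytic
in $\omega^2$ on a small disc $|\omega|\le3\delta$.

Each order of perturbation theory changes $\ell$ by at most two, so
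$b_{j\ell}=O(\omega^{|j-\ell|})$. For $\ell=j+2i$ define
\[
c_{j\ell}=\oint Y_\ell^*\cos^{2i}\!\theta\,Y_j\,d\Omega>0 .
\]
At $\omega=-i\sigma$, the leading-order recursion for the $b_{j\ell}$ gives
\begin{equation}
b_{j,j+2i}=\frac{(-a^2\sigma^2)^i\,c_{j,j+2i}}{\prod_{q=1}^i2q(2j+2q+1)}
\big[1+O(\sigma^2)\big]. \label{b}
\end{equation}

The radial equation is
\begin{equation}
(\Delta y')'+\Big[\frac{((r^2+a^2)\omega-am)^2}{\Delta}-A_j-a^2\omega^2+2am\omega\Big]y=0.
\label{radial}
\end{equation}
Let $y_j(\omega,r)$ be a solution that is regular on the future horizon, is
analytic in $\omega$, and equals~(\ref{static}) at $\omega=0$. The Frobenius series
at $r_+$ provides one when $\delta$ is small. We write
$\mathsf j_j,\mathsf y_j,\mathsf i_j$ for the spherical Bessel functions, and set
$I_j=(2j+1)!!\,\omega^{-j}\mathsf j_j(\omega r)$.

\begin{lemma}\label{ode}
For $|\omega|\le3\delta$ and $r\ge r_1$, with $r_1$ large,
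\[
y_j(\omega,r)=I_j+\big[y_j(0,r)-r^j\big]+O\big(|\omega|r^je^{C|\omega|r}\big).
\]
The error bound persists under any number of derivatives $r\p_r$.
\end{lemma}

{\it Proof.} Let $L_0$ be the operator in~(\ref{radial}) at $\omega=0$, and let
$L_\flat=\p_rr^2\p_r-j(j+1)+\omega^2r^2$. Then~(\ref{radial}) reads
\[
L_0y=\big[-\omega^2r^2+O(|\omega|/r+|\omega|^2r)\big]y .
\]
First suppose that $|\omega|r\le1$. For $L=L_0$ or $L_\flat$, variation of
constants gives
\begin{equation}
|u|+r|u'|\le Cr^j\Big(|u(r_1)|+|u'(r_1)|+\int_{r_1}^r r'^{\,-j-1}|Lu|\,dr'\Big).
\label{voc}
\end{equation}
Apply this with $L_0$ to $y_j(\omega,r)-y_j(0,r)$. By Gronwall's inequality, this
difference is $O((|\omega|+|\omega|^2r^2)r^j)$. Its equation gives the same bound
for its $r\p_r$ derivatives.

Now put $E=y_j(\omega,r)-y_j(0,r)-I_j+r^j$. The operator $L_\flat-L_0-\omega^2r^2$
is a second-order operator in $r\p_r$ with coefficients $O(1/r)$. Also
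$L_\flat(I_j-r^j)=-\omega^2r^{j+2}$. Consequently
$L_\flat E=O(|\omega|/r+|\omega|^2r)r^j$. The data of $E$ at $r_1$ are $O(\omega)$,
so~(\ref{voc}) gives $E=O(|\omega|r^j)$.

For $|\omega|r\ge1$, use $|\omega|r$ as the variable. The equations for $y_j$ and
$I_j$ then have bounded coefficients that differ by $O(\omega)$, and Gronwall's
inequality completes the estimate. Higher derivatives follow from the equations.
\hfill$\square$

\subsection{The branch cut}\label{cut}

Put $s=\omega(r-M)$. On $|s|\ge s_0$, with $s_0$ small and fixed, the function
$w=\sqrt\Delta\,y$ satisfies
\begin{equation}
w_{ss}+\Big[1+\frac{4M\omega}{s}-\frac{j(j+1)}{s^2}+O\Big(\frac{\omega^2}{s^2}\Big)\Big]w=0 .
\end{equation}
The coefficient is analytic in $\omega$ and $1/s$. By the theory of irregular
singular points~\cite[Ch.~7]{Olver}, there is a solution
\[
w(s;\omega)=e^{is}s^{2iM\omega}[1+O(1/s)],\qquad -\pi/2\le\arg s\le3\pi/2 ,
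\]
that is analytic in $\omega$ at fixed $s$. It defines the outgoing solution
$y_j^+=w/\sqrt\Delta$ on the disc cut along the negative imaginary axis.

Write $w=w^0+\omega w^1+O(\omega^2)$, where
$w^0=i^{j+1}s(\mathsf j_j+i\mathsf y_j)$, and let $W[u,v]=uv'-u'v$. Evaluating the
Wronskian at $|s|=1$ by means of Lemma~\ref{ode}, we find
\begin{equation}
\mathcal W_j\equiv\Delta W[y_j,y_j^+]=-i^j(2j+1)!!\,\omega^{-j}[1+O(\omega)].
\label{wr}
\end{equation}
The Green function $G_j=y_j(r_<)y_j^+(r_>)/\mathcal W_j$ therefore has no poles in
the cut disc if $\delta$ is small.

For $r$ of order $R$ and ${\rm Im}\,\omega\le0$ we have
\begin{equation}
|y_j^+/\mathcal W_j|\le Ce^{CR|{\rm Im}\,\omega|}. \label{gb}
\end{equation}
When $|s|\ge s_0$, this follows from the asymptotic form of $w$. When $|s|<s_0$,
let $r_2$ be the radius at which $|s|=s_0$. Then
\[
\frac{y_j^+}{\mathcal W_j}=y_j\Big[\frac{y_j^+(r_2)}{\mathcal W_j\,y_j(r_2)}
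-\int_r^{r_2}\frac{dr'}{\Delta y_j^2}\Big]=O(r^{-j-1}),
\]
because $|y_j|\asymp r^j$ in this range. This last bound holds throughout the cut
disc.

Next we compute the jump across the cut. The function $w^0$ is single valued, and
$\p_sW[w^0,w^1]=-4M(w^0)^2/s$. Hence
\begin{equation}
W[w(s),w(se^{2\pi i})]=-4M\omega\oint\frac{(w^0)^2}{s}\,ds+O(\omega^2)
=-8\pi i(-1)^jM\omega+O(\omega^2). \label{mono}
\end{equation}
To evaluate the residue, note that $s\mathsf j_j$ vanishes at $s=0$ and that
$s^2\mathsf j_j\mathsf y_j$ is odd. Moreover, $s^2(\mathsf j_j^2+\mathsf y_j^2)$ is
a polynomial in $s^{-2}$ with constant term $1$.

The value of $y_j^+/\mathcal W_j$ on the right side of the cut, minus its value on
the left side, has zero Wronskian with $y_j$. It therefore equals $\kappa_jy_j$ for
some $\kappa_j$. Take the Wronskian of this identity with the left-hand value of
$y_j^+$, and use~(\ref{wr}) and~(\ref{mono}). At $\omega=-i\sigma$ this gives
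\begin{equation}
\kappa_j=\frac{8\pi i(-1)^jM}{[(2j+1)!!]^2}\,\sigma^{2j+2}[1+O(\sigma)]. \label{jump}
\end{equation}

Set $\eta=\sigma R$. With $y_j$ and $S_j$ evaluated at $\omega=-i\sigma$, define
\begin{equation}
V_j=e^{-\sigma[\tau(r)-\tau(R)]}y_jS_je^{-im\phi_B},\qquad
Z_j(\sigma)=\int(F_0+\sigma F_1)V_j\,dr\,d\Omega . \label{Z}
\end{equation}

\begin{proposition}\label{prop}
For every $N$ there are $J,\delta,R_0,C_0$ such that, for $R\ge R_0$, $t\ge C_0R$
and $\mathbf x\in K$,
\begin{equation}
\psi(t,\mathbf x)=\sum_{j<J}\frac{4M(-1)^j}{[(2j+1)!!]^2}\int_0^\delta
e^{-\sigma t}\sigma^{2j+2}\,[u_j(\mathbf x)+O(\eta)]\,Z_j(\sigma)\,d\sigma+O(t^{-N}).
\label{rep}
\end{equation}
The same formula with an extra factor $-\sigma$ holds for $\p_t\psi$.
\end{proposition}

{\it Proof.} Choose $\chi\in C_c^\infty(-2\delta,2\delta)$ equal to $1$ on
$[-\delta,\delta]$. Let functions of $\omega$ act as Fourier multipliers in time,
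and write
\[
\psi^+=\sum_{j<J}\chi P_j\psi^++\psi_{\rm rem}.
\]
For ${\rm Im}\,\omega>0$, the transform of $\psi^+$ is regular on the horizon and
decays at infinity. Its $j$th component is thus $G_j$ applied to the transformed
source. The same holds for the boundary value on the real axis.

Extend $\chi$ to a smooth function supported in $|\omega|<3\delta$, equal to $1$
for $|{\rm Re}\,\omega|,|{\rm Im}\,\omega|\le\delta$, and with
$\bar\p\chi=O(|{\rm Im}\,\omega|^\infty)$. Apply Stokes' theorem to the inverse
transform in the cut lower half-plane. The source is $O(R^C)$. By~(\ref{gb}), the
area integral and the part $\sigma>\delta$ of the cut are $O(R^Ct^{-\infty})$ once
$C_0$ is large.

The rest of the cut contributes $(-i/2\pi)\int_0^\delta d\sigma\,e^{-\sigma t}$
times the jump. Converting from $t_B$ to $t$ supplies $e^{\sigma\tau(r)}$ at the
observer and $e^{-\sigma\tau(r)}$ at the source. The factor at the observer is
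$u_j+O(\sigma)$, and $e^{-\sigma\tau(R)}=1+O(\eta)$. With~(\ref{jump}), this gives
the sum in~(\ref{rep}). The next subsection shows that
$\psi_{\rm rem}=O(t^{-N})$. Both arguments apply equally to the time derivative.

\subsection{Control of the remainder}

We use two published results for subextremal Kerr.

(i) Higher-order nondegenerate energies of solutions of~(\ref{wave}) are bounded by
their initial values~\cite{DRS}. For our data this implies
$\|\psi(t)\|_{H^q_{\rm loc}}\le C_qR^3$ for all $q$ and all $t\ge0$.

(ii) Let $t_*$ be a time function that crosses the future horizon and is a
retarded time at large $r$. Let $\Omega$ denote rotations. A solution with smooth
compactly supported data at $t_*=0$ obeys
\begin{equation}
|(t_*\p_{t_*})^i(r\p_r)^l\Omega^\alpha v|\le Ct_*^{-2}\qquad(t_*\ge1,\ r\ge r_+).
\label{hintz}
\end{equation}
For data in a fixed compact set, $C$ is bounded by a Sobolev norm of the data, of
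finite order depending on $i,l,\alpha$~\cite[Theorem~1.2 and the remarks after
it]{Hintz}.

{\it Exchange of source and observer.} Let $\Phi e^{im\phi_B}$ be a test function
supported in a fixed neighborhood $K'$ of $K$. Let $v$ be the retarded solution of
$\Sigma\Box v=\delta(t_B)\Phi e^{im\phi_B}$. The operator $\Sigma\Box$ is formally
symmetric and is invariant under $(t_B,\phi_B)\to(-t_B,-\phi_B)$. The retarded
kernel at fixed $m$ is therefore symmetric under
$(r,\theta)\leftrightarrow(r',\theta')$, and so is each $S_jG_jS_j$. Removing the
factors $e^{im\phi_B}$, we obtain
\begin{equation}
\int\Phi\,\psi_{\rm rem}(t_B)\,dr\,d\Omega
=\int\big(F_0v_{\rm rem}-F_1\p_tv_{\rm rem}\big)\big|_{t_B+\tau(r)}\,dr\,d\Omega .
\label{recip}
\end{equation}
Here $v_{\rm rem}=(1-\chi)v+\chi P^\perp v$ and $P^\perp=1-\sum_{j<J}P_j$. On the
right side $r\asymp R$ and $t_*\ge t/2$.

The function $v$ does not depend on $R$. For $t_B>0$ it agrees with a homogeneous
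solution that has compact support on a sufficiently early slice of $t_*$. We call
that slice $t_*=0$, and take it so early that $v$ vanishes at large $r$ for
$t_*\le2$. Then~(\ref{hintz}) applies to the homogeneous solution everywhere, and
to $v$ at large $r$.

{\it High harmonics.} Let $\pi_{\ge L}$ project onto BL spherical harmonics with
$\ell\ge L$. We claim that for every $N$ and all large $L$, the homogeneous
solution satisfies
\begin{equation}
|(r\p_r)^l\p_{t_*}^i\Omega^\alpha\pi_{\ge L}v|\le Cr^Nt_*^{-N-i}\qquad(l=0,1),
\label{hier}
\end{equation}
for all $i$ and $\alpha$. The case $N=0$ follows from~(\ref{hintz}).

In the coordinates $(t_*,r,\theta,\phi_*)$ we have
$\Sigma\Box=D+B_1\p_{t_*}+B_2\p_{t_*}^2$. The operator $B_1=O(r)\,r\p_r+O(r)$
preserves $\ell$. The function $B_2$ is bounded and changes $\ell$ by at most two.
So~(\ref{hier}) for $(N,L-2)$ bounds $\p_{t_*}^iD\pi_{\ge L}v$ by
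$Cr^{N+1}t_*^{-N-1-i}$, together with all its angular derivatives.
Lemma~\ref{ell} then gives~(\ref{hier}) for $(N+1,L)$. Its factor $\ell^2$ costs
only angular derivatives.

The source also has small high harmonics:
\begin{equation}
\pi_{\ge L}F_{0},\ \pi_{\ge L}F_{1}=O(R^{C-L/2}),\qquad C\text{ independent of }L.
\label{small}
\end{equation}
To see this, expand~(\ref{source}) in $1/r$ at fixed $\theta$. In the KS case, use
$\varrho=(r^2+a^2\sin^2\theta)^{1/2}$ and the derivative bounds in~(\ref{class}).
Raising the harmonic degree by two always costs at least one factor $1/R$.

{\it Splitting of $v_{\rm rem}$.} The multiplier $1-\chi$ is $\p_t^i$ followed by
convolution with an integrable, rapidly decreasing kernel, for any $i\ge1$. So
$(1-\chi)v=O(t_*^{-\infty})$ by~(\ref{hintz}).

The operators $P^\perp\pi_{<L}$ and $\pi_{<L}P^\perp$ are $O(\omega^{J-L})$, again
because each order in $\omega^2$ changes $\ell$ by at most two. After
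multiplication by $\chi$, each is $\p_t^{J-L}$ followed by convolution with a
Schwartz kernel. Terms containing either one are thus $O(t_*^{-(J-L)})$.

The only term left is $\pi_{\ge L}\chi P^\perp\pi_{\ge L}v$. By~(\ref{hier})
and~(\ref{small}), it contributes $O(R^{C-L/2}(R/t)^N)$ to~(\ref{recip}). Choosing
first $L$ and then $J$ large, we find that~(\ref{recip}) is
$O(t^{-N})\|\Phi\|_{H^q}$ for some $q=q(N)$.

{\it Pointwise bound.} We have shown that
$\|\psi_{\rm rem}\|_{H^{-q}(K')}=O(t^{-N})$. By (i), we also have
$\|\psi_{\rm rem}\|_{H^{q+4}(K')}=O(R^3)$. Interpolation gives
$\|\psi_{\rm rem}\|_{H^2(K)}=O(R^{3/2}t^{-N/2})$. Since $N$ is arbitrary and
$t\ge C_0R$, Sobolev embedding completes the proof of Proposition~\ref{prop}.
\hfill$\square$

\section{Results and Discussion}

\subsection{Uniform decay laws}

Write $c=c_{k\ell_0}$ and $\epsilon=R/t+M/R$, and define
\begin{align}
\gamma_j&=\frac{4M(-1)^j(2j+2)!}{[(2j+1)!!]^2},\\
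\mathcal U&=\sum_{i=0}^n\frac{(-a^2)^i\,(2\ell_0+1)!!\,c_{\ell_0-2i,\ell_0}}
{2^i\,i!\,(2\ell_0-2i+1)!!}\,u_{\ell_0-2i},\\
\Xi&=\frac{(4n-1)!!}{(2n+1)!}(2n+1-k)f_{k-2n+1}-2k\binom{2n}{n}h_{k-2n}.
\end{align}

\begin{theorem}\label{main}
There are $R_0$ and $C_0$ such that the following hold for all data~(\ref{data})
obeying~(\ref{class}), whenever $R\ge R_0$, $t\ge C_0R$ and $\mathbf x\in K$. For
BL data with $n\ge2$,
\begin{align}
\psi={}&(-1)^{n-1}\gamma_k\,c\,a^{2n}u_k(\mathbf x)
\left[\binom{k+n}{n-1}\frac{f_k}{t^{\ell_0+k+1}}+\frac{M^2}{2}\frac{f_{k-2n}}{t^{2k+3}}\right]
+O(\epsilon)\left[\frac{R^k}{t^{\ell_0+k+1}}+\frac{R^{k-2n}}{t^{2k+3}}\right].
\label{BL}
\end{align}
For KS data with $n\ge1$,
\begin{align}
\psi={}&\gamma_{\ell_0}\,\mathcal U(\mathbf x)\frac{f_{\ell_0+2}}{t^{2\ell_0+3}}
+(-1)^n\gamma_k\,c\,Ma^{2n}u_k(\mathbf x)\frac{\Xi}{t^{2k+3}}
+O(\epsilon)\left[\frac{R^{\ell_0+2}}{t^{2\ell_0+3}}+\frac{R^{k-2n+1}}{t^{2k+3}}\right].
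\label{KS}
\end{align}
Both formulas may be differentiated with $t\p_t$, with the same error bounds.
\end{theorem}

We derive these from Proposition~\ref{prop} with $N=2\ell_0+4$. This choice makes
$O(t^{-N})$ smaller than the stated errors. Only $j=k,k+2,\dots$ contribute. From
now on, $\tilde O(\cdot)$ means $O(\cdot)e^{C\eta}$. The exponential is harmless,
because for large $C_0$
\begin{equation}
\int_0^\infty e^{-\sigma t}\,\tilde O(\eta^q)\,d\sigma=O(R^qt^{-q-1}). \label{lap}
\end{equation}
In particular, an extra factor $\eta$ costs $R/t$. The main terms may be integrated
up to $\sigma=\infty$ with an exponentially small error.

By Lemma~\ref{ode} and~(\ref{static}), on the support of the data
\begin{equation}
V_j=\Big[I_j-jMr^{j-1}+\tilde O\big(R^{j-1}(R^{-1}+\eta)\big)\Big]S_je^{-im\phi},
\qquad I_j=r^j+\tilde O(R^j\eta^2). \label{V}
\end{equation}
Here $I_j=(2j+1)!!\,\sigma^{-j}\mathsf i_j(\sigma r)$. The errors are functions of
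$r$ and $\sigma$ only, and keep their size under $r\p_r$.

We also need a selection rule. Let $g(r)$ and its $r\p_r$ derivatives be
$\tilde O(1)$. Let $B$ be analytic near the origin in $M/\varrho$, $a^2/\varrho^2$
and $X=a^2\cos^2\vartheta/\varrho^2$. Then, on a sphere of constant
$\varrho\asymp R$,
\begin{equation}
\oint g(r)\,B\,S_j(\theta)e^{-im\phi}\,Y_{\ell_0}(\vartheta,\phi)\,d\Omega
=\tilde O\big(R^{-\max(\ell_0-j,\,0)}\big). \label{rule}
\end{equation}
Indeed, $r/\varrho$, $\cos\theta/\cos\vartheta$ and $\sin\theta/\sin\vartheta$ are
analytic in $a^2/\varrho^2$ and $X$, while $S_j$ is a power series in
$a^2\eta^2/R^2$. Taylor expand the factor multiplying $Y_{\ell_0}$ in $a^2$,
holding the function $g$ fixed. The $i$th term is $\tilde O(R^{-2i})$ and contains
only harmonics with $\ell\le j+2i$. This proves~(\ref{rule}).

The same bound holds after applying $\varrho\p_\varrho$, so~(\ref{class}) can be
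used for the radial integral. It also holds on BL spheres, with $(r,\theta)$ in
place of $(\varrho,\vartheta)$. Replacing $S_j$ by $S_j-S_j|_{\sigma=0}$ gains a
factor $\eta^2$.

\subsection{Boyer-Lindquist harmonics}

To prove~(\ref{BL}), we split the weight in~(\ref{source}) as
\begin{equation}
Q=(\Sigma+Mr)-\frac{M^2r^2}{\Sigma+Mr+Q}. \label{split}
\end{equation}
Let $Z_j^{(2)}$ be the contribution of the last term to $Z_j$, and let $Z_j^{(1)}$
be all the rest.

The source of $Z_j^{(1)}$ contains only $\ell=\ell_0$, with weight $O(R^2)$, and
$\ell=\ell_0\pm2$, with weight $O(1)$. Here we integrate the term
$2M\p_r(r\psi_0)$ by parts and use~(\ref{class}). Since
$b_{j\ell}=O(\sigma^{|j-\ell|})$,
\begin{equation}
\sigma^{2j+2}Z_j^{(1)}=
\begin{cases}
\tilde O(R^{-\ell_0}\eta^{j+\ell_0}),&j\le\ell_0-2,\\
\tilde O(R^{-j}\eta^{2j+2}),&j\ge\ell_0.
\end{cases}
\end{equation}
Every $j>k$ is smaller than $j=k$ by at least $\eta^2$.

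For $j=k$, the leading term is the $\ell_0-2$ component of $a^2\cos^2\theta\,\Pi_0$.
The other components, and the terms containing $h$, are smaller by at least $\eta$.
Using~(\ref{b}), (\ref{V}) and $c_{k,\ell_0-2}\,c_{\ell_0-2,\ell_0}=c$, we get
\begin{equation}
Z_k^{(1)}=\sigma^{2n-2}\left[\frac{(-1)^{n-1}a^{2n}c\,f_k}
{\prod_{q=1}^{n-1}2q(2k+2q+1)}+\tilde O\big(R^k(R^{-1}+\eta)\big)\right]. \label{Z1}
\end{equation}

The last term of~(\ref{split}) is $M^2$ times an analytic function of $M/r$ and
$a^2\cos^2\theta/r^2$. At $M/r=0$ it equals
$-\frac12M^2(1+a^2\cos^2\theta/r^2)^{-1}$. The rule~(\ref{rule}) gives
$\sigma^{2j+2}Z_j^{(2)}=\tilde O(R^{-\ell_0-2}\eta^{2j+2})$, so $j=k$ again
dominates. Expanding the geometric series, we find
\begin{equation}
Z_k^{(2)}=(-1)^{n-1}\tfrac12M^2a^{2n}c\,f_{k-2n}
+\tilde O\big(R^{k-2n}(R^{-1}+\eta)\big). \label{Z2}
\end{equation}
Insert~(\ref{Z1}) and~(\ref{Z2}) into~(\ref{rep}), and use~(\ref{lap}) and
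\[
\frac{(2k+2n)!}{(2k+2)!\prod_{q=1}^{n-1}2q(2k+2q+1)}=\binom{k+n}{n-1}.
\]
The result is~(\ref{BL}).

\subsection{Kerr-Schild harmonics}

For KS data, we write~(\ref{Z}) as
\begin{equation}
Z_j=\int\Big\{\big[\sqrt{1+2H}\,\Pi_0+\sigma(1+2H)\psi_0\big]V_j
-2H\psi_0\,\p_rV_j\Big\}d^3x . \label{ZKS}
\end{equation}
Large cancellations occur in this integral. We isolate them by comparing $V_j$ with
the flat-space solution
\begin{equation}
V_j^0=(2j+1)!!\,\sigma^{-j}\sum_\ell b_{j\ell}\,\mathsf i_\ell(\sigma\varrho)\,
Y_\ell^*(\vartheta,\phi). \label{V0}
\end{equation}
This is the classical expansion of a regular oblate spheroidal wave in spherical
waves~\cite[Ch.~5]{Flammer}. Thus $V_j^0=y_j^0(r)S_j(\theta)e^{-im\phi}$ for some
radial function $y_j^0$.

The terms of~(\ref{V0}) with $\ell\ne j$ sum to $\tilde O(R^{j-2})$. Also
$\varrho/r-1$ and $\vartheta-\theta$ are $O(R^{-2})$. Projecting onto $S_j$ at fixed
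$r$ therefore gives $y_j^0=I_j+\tilde O(R^{j-2})$, with all $r\p_r$ derivatives.
Comparison with~(\ref{V}) yields
\begin{equation}
V_j-V_j^0=\Big[-jMr^{j-1}+\tilde O\big(R^{j-1}(R^{-1}+\eta)\big)\Big]S_je^{-im\phi}.
\label{diff}
\end{equation}

Write $Z_j=Z_j^{(0)}+Z_j'$, where $Z_j^{(0)}=\int(\Pi_0+\sigma\psi_0)V_j^0\,d^3x$.
Only the term $\ell=\ell_0$ of~(\ref{V0}) contributes to this integral, and so
\begin{equation}
Z_j^{(0)}=\frac{(2j+1)!!}{(2\ell_0+1)!!}\,\sigma^{\ell_0-j}b_{j\ell_0}
\big[f_{\ell_0+2}+\tilde O(R^{\ell_0+2}\eta)\big].
\end{equation}
For every $j\le\ell_0$, the product $\sigma^{2j+2}Z_j^{(0)}$ is of order
$\sigma^{2\ell_0+2}$. Larger $j$ give higher powers of $\sigma$. Summing over $j$
with~(\ref{b}) produces $\mathcal U$, and hence the first term of~(\ref{KS}) with
its error.

Every term of $Z_j'$ contains either $H$ or the difference~(\ref{diff}), and so has
an extra factor $1/R$. The rule~(\ref{rule}) gives
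$\sigma^{2j+2}Z_j'=\tilde O(R^{-\ell_0-1}\eta^{2j+2})$. Only $j=k$ matters.

At $\sigma=0$ we have $V_k^0=\varrho^kY_k^*(\vartheta,\phi)$. Keep the terms of
first order in $M$ in~(\ref{ZKS}), and apply~(\ref{rule}) to the others. This gives
\begin{equation}
Z_k'=\int\varrho^kY_k^*(\vartheta,\phi)\Big[\Big(H-\frac{kM}{r}\Big)\Pi_0
-\frac{2kH}{r}\psi_0\Big]d^3x+\tilde O\big(R^{k-2n+1}(R^{-1}+\eta)\big). \label{Zp}
\end{equation}
At leading order, the angular integral selects $c$ times the coefficient of $X^n$,
taken at $a^2/\varrho^2=0$. In that limit $r^2/\varrho^2=(1+\sqrt{1+4X})/2$, and
\[
\frac{\varrho H}{M}={\rm Re}\,(1-2i\sqrt X)^{-1/2},\qquad
\frac\varrho r=-\frac{{\rm Im}\,(1-2i\sqrt X)^{1/2}}{\sqrt X},\qquad
\frac{\varrho^2H}{Mr}=(1+4X)^{-1/2}.
\]
The coefficients of $X^n$ in these three functions are $(-1)^n$ times
\[
\frac{(4n-1)!!}{(2n)!},\qquad \frac{(4n-1)!!}{(2n+1)!},\qquad \binom{2n}{n},
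\]
respectively. The integral in~(\ref{Zp}) is therefore $(-1)^nMa^{2n}c\,\Xi$, up to
the error already shown. This gives the second term of~(\ref{KS}) and completes the
proof of Theorem~\ref{main}. \hfill$\square$

\subsection{Crossover times and coordinate effects}

Let $\mu(t)=-t\p_t\psi/\psi$ be the local power index.

\begin{corollary}\label{cor}
Let $n\ge2$, and take a pulse of type (a), or of type (b) with $k=0$. Fix a point
where $u_k\ne0$. For BL data and sufficiently small $\epsilon$,
\begin{equation}
\mu(t)=2k+3+\frac{2n-2}{1+(t/t_{\rm BL})^{2n-2}}+O(\epsilon),\qquad
t_{\rm BL}^{2n-2}=\frac{2}{M^2}\binom{k+n}{n-1}\frac{f_k}{f_{k-2n}}. \label{lpi}
\end{equation}
For KS data, suppose also that $\ell_0\ne2k-1$ and that $\mathcal U\ne0$ at the
point. Define
\begin{equation}
t_{\rm KS}^{4n}=\left|\frac{\gamma_{\ell_0}\,\mathcal U\,f_{\ell_0+2}}
{\gamma_k\,c\,Ma^{2n}u_k\,\Xi}\right| .
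\end{equation}
As $R\to\infty$, the index $\mu(t)$ tends to $2\ell_0+3$ for $R\ll t\ll t_{\rm KS}$
and to $2k+3$ for $t\gg t_{\rm KS}$. The two times satisfy
$t_{\rm BL}\asymp R(R/M)^{1/(n-1)}$ and $t_{\rm KS}\asymp R(R/M)^{1/(4n)}$.
\end{corollary}

{\it Proof.} For type (a), $f_p\asymp R^p$. For type (b), $f_p=(1-p)h_{p-1}$ and
$h_{p-1}\asymp R^p$. Under the stated hypotheses, $f_k$ and $f_{k-2n}$ are positive.
Each coefficient in~(\ref{BL}) and~(\ref{KS}) also has the same size in $R$ as the
corresponding term in the error bracket. The errors are therefore of relative size
$\epsilon$. Dividing the differentiated formulas by the undifferentiated ones gives
the result. \hfill$\square$

Since $t_{\rm KS}\ll t_{\rm BL}$, all three ranges in Table~\ref{tab} become
arbitrarily long, on a logarithmic scale, as $R\to\infty$. The first range realizes
both of Poisson's predictions. The last establishes the equality of rates found
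in~\cite{Scheel}, for distant pulses and general $(\ell_0,m)$. Note that
$t_{\rm BL}$ depends on neither the spin nor the position of the observer.

For $Y_{40}$ we have $k=0$, $n=2$ and $c=8/105$, and the theorem reads
\begin{align}
\psi_{\rm BL}&\simeq-\frac{64}{105}Ma^4Y_{00}\Big[\frac{2f_0}{t^5}+\frac{M^2f_{-4}}{2t^3}\Big],&
\psi_{\rm KS}&\simeq\frac{\gamma_4\,\mathcal U f_6}{t^{11}}
+\frac83M^2a^4Y_{00}\frac{f_{-3}}{t^3}.
\end{align}
A narrow pulse of type (a) at radius $R$ has $t_{\rm BL}\simeq2R^2/M$. The ratio of
its final BL and KS amplitudes is approximately $-\frac{4}{35}M/R$. A narrow
outgoing pulse has $t_{\rm BL}\simeq2R^2/(\sqrt5M)$.

The value $R=12M$ used in~\cite{Scheel} need not exceed our $R_0$, so a comparison
with those runs is only indicative. For that value the formulas give an amplitude
ratio near $-10^{-2}$ and $t_{\rm BL}\approx300M$. This agrees qualitatively with
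the much weaker BL tail reported there, and with the difficulty of measuring its
exponent.

The derivation also shows where the final BL tail comes from. To leading order it
is not generated by mode mixing near the hole. It is set on the initial slice, by
the $O(M^2)$ term in~(\ref{split}), which arises from the lapse in the definition
of $\Pi$. Suppose instead that $\psi_0=0$ and that $-\p_t\psi$ is the pure BL
harmonic. Then $Q$ is replaced by $\Sigma+2Mr$, and $Z_j^{(2)}$ is absent. In that
case~(\ref{BL}) holds with both $t^{-(2k+3)}$ terms deleted, and Hod's law never
ends. This is a quantitative form of the mechanism noted in~\cite{TKT,BK}.

Our results have some limits. The constants $R_0$ and $C_0$ are not computed, and
we claim no uniformity as $a\to0$, as $|a|\to M$, or as the observer recedes to
infinity. For type (a) KS data with $\ell_0=2k-1$, the coefficient $\Xi$ vanishes.
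Equation~(\ref{KS}) remains valid there, but locating the crossover would require
the next order in $M/R$. It would be of interest to carry out that calculation, and
to find the corresponding crossover times at null infinity and for gravitational
perturbations.

\end{document}
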